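\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[centering,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}[thm]{Question}
\newtheorem*{repA}{Theorem~\ref{thm:main}}
\newtheorem*{repB}{Theorem~\ref{thm:hard}}
\newtheorem*{repC}{Corollary~\ref{cor:coordinates}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rsom}{\mathcal{R}_{\mathrm{om}}}
\newcommand{\rsemb}[1]{\mathcal{R}_{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
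\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\sign}{sign}

\title[Universality theorems for geometric embeddings]
{Universality theorems for geometric embeddings\\ of simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that deciding whether a $k$-dimensional simplicial complex has a geometric
(simplexwise linear) embedding in $\RR^d$ is complete for the existential theory of the reals
whenever $\max\{3,k\}\le d\le 2k$. This was conjectured by Abrahamsen, Kleist and Miltzow, who
proved the cases $k\in\{d-1,d\}$. It includes $k$-complexes in $\RR^{2k}$, whose piecewise linear
embeddability is decidable in polynomial time for $k\ge3$.

The result comes from a universality theorem: in each fixed dimension $d\ge4$, every open primary
basic semi-algebraic set is, up to homotopy, a retract of the space of geometric embeddings in
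$\RR^d$ of a complex of dimension $\lceil d/2\rceil$. No smaller dimension would do.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{geometric embedding} of a finite simplicial complex $K$ in $\RR^d$ is a placement of its
vertices whose simplexwise linear extension is injective. Straight-line drawings of planar graphs,
polyhedral surfaces and Schlegel diagrams of simplicial polytopes are familiar examples. Every
$k$-dimensional complex has such an embedding in $\RR^{2k+1}$, since it suffices to put the vertices
in general position. For $d\le 2k$ the existence of an embedding depends on the complex.

We study the \emph{realization space} $\rsemb{d}(K)$ of all geometric embeddings of $K$ in $\RR^d$,
and the problem of deciding whether it is empty. For $d\le2$ this takes polynomial time. Abrahamsen,
Kleist and Miltzow~\cite{AKM} showed that for $d\ge3$ and $k\in\{d-1,d\}$ it is $\ER$-complete, that
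is, polynomially equivalent to the existential theory of the reals. They conjectured that this holds
in the whole range $\max\{3,k\}\le d\le 2k$.

\subsection{Universality for geometric embeddings}
A complex of large codimension encloses no region of space, so it seems to have little control over
the position of its vertices. We show that Mn\"ev universality nevertheless appears as soon as
general position ceases to guarantee an embedding.

\begin{repA}
Let $d\ge4$. For every open primary basic semi-algebraic set $S$ there is a simplicial complex $K$
of dimension $\lceil d/2\rceil$ such that $\rsemb{d}(K)$ retracts onto a space homotopy equivalent
to~$S$.
\end{repA}

The dimension of $K$ is optimal, already for $S=\emptyset$.

\subsection{Complexity}
The complex is computed in polynomial time from an oriented matroid of rank~$3$, and it embeds
exactly when the oriented matroid is realizable. This settles the conjecture.

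\begin{repB}
For all fixed $k$ and $d$ with $\max\{3,k\}\le d\le 2k$, it is $\ER$-complete to decide whether a
$k$-dimensional simplicial complex has a geometric embedding in $\RR^d$. In particular, this problem
is NP-hard.
\end{repB}

We prove all cases with $d\ge4$; the two cases with $d=3$ are taken from~\cite{AKM}. The
construction also shows that embeddings can be very expensive to write down.

\begin{repC}
Let $d\ge4$. For infinitely many $N$ there is a $\lceil d/2\rceil$-dimensional complex with $N$
vertices that embeds geometrically in $\RR^d$, and all of whose geometric embeddings with integer
coordinates use a coordinate of absolute value $2^{2^{\Omega(N^{1/3})}}$.
\end{repC}

\subsection{Context and related work}

\subsubsection{Piecewise linear embeddings}
If the simplices may be subdivided, large codimension makes the problem easy. Van Kampen's
obstruction~\cite{vK} decides the piecewise linear embeddability of $k$-complexes in $\RR^{2k}$ in
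polynomial time for $k\ge3$ (see~\cite{MTW}). \v{C}adek, Kr\v{c}\'al and Vok\v{r}\'inek~\cite{CKV}
gave a polynomial algorithm for all $d\ge 3(k+1)/2$. The NP-hardness results of Matou\v{s}ek, Tancer
and Wagner~\cite{MTW} concern the complementary range. Theorem~\ref{thm:hard} says that no such
threshold exists for geometric embeddings.

\subsubsection{Geometric embeddings}
Brehm and Sarkaria~\cite{BS} constructed $k$-complexes that embed in $\RR^d$ piecewise linearly but
not geometrically, even for $d=2k$. Skopenkov~\cite{Sko} conjectured that geometric embeddability is
NP-hard in a range of dimensions. The closest earlier result is that of~\cite{AKM}. As in that
paper, we reduce from the stretchability of pseudoline arrangements, recover the lines by a
projection, and use a cone to gain a dimension. However, coning preserves the codimension, and so it
cannot lead from $k\ge d-1$ to the other cases. We refer to~\cite{SCM} for the class $\ER$.

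\subsubsection{Lexicographic liftings and linking}
Our strategy is the one that Adiprasito, Padrol and Theran~\cite{APT} used for inscribed polytopes
and Delaunay triangulations. They hide a universal configuration as a contraction of a
higher-dimensional one. Lexicographic liftings ensure that all of its realizations lift to the same
combinatorial object, and a rigidity theorem ensures that each realization of that object projects
back. The outcome is a retraction between realization spaces.

In~\cite{APT} the rigidity is that of neighborly polytopes. Here it comes from linking. The
$k$-skeleton of a $(2k+2)$-simplex with one $k$-face removed contains two spheres that are linked in
every embedding in $\RR^{2k}$. This gadget goes back to van Kampen~\cite{vK} and is central
in~\cite{FKT} and~\cite{MTW}. We use it to link the boundary of one large simplex with the boundaries
of many others. Each of these must then have vertices on both sides of a prescribed hyperplane, and
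such conditions suffice to encode a line arrangement.

\subsection{Open problem: homotopy equivalence}
As with the theorem on triangulations in~\cite{APT}, we do not control the fibers of the retraction.

\begin{qst}
Let $d\ge4$. Is every connected open primary basic semi-algebraic set homotopy equivalent to a
component of $\rsemb{d}(K)$ modulo affine transformations, for some complex $K$ of dimension
$\lceil d/2\rceil$?
\end{qst}

\subsection{Reading guide}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:signs} turns systems of triangles in
$\RR^3$ into $k$-complexes in $\RR^{2k}$ that enforce sign conditions. In Section~\ref{sec:univ} we
build such a system from an oriented matroid and deduce the results above.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Complexes are finite, and their faces, including the empty one, are sets of vertices. Chains have
coefficients modulo~$2$. When the vertices are placed in a vector space, we use the same name for a
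vertex and its position. Implied constants may depend on the dimension.

A point $p\in\RR^d$ is identified with the vector $(1,p)\in\RR^{d+1}$. A nonzero vector $(0,r)$ is
the \emph{ideal point} in direction $r$. Two linearly independent sets of vertices $A$ and $B$
\emph{meet properly} if $\pos A\cap\pos B=\pos(A\cap B)$. By Farkas' lemma, this holds if and only if
they have a \emph{separating form}: a linear form that is zero on $A\cap B$, positive on
$A\setminus B$ and negative on $B\setminus A$. In particular, meeting properly is an open condition
on the positions of the vertices.

A \emph{fan embedding} of a complex $K$ in $\RR^{d+1}$ assigns vectors to the vertices so that all
faces are linearly independent and any two of them meet properly. Equivalently, there is no nonzero
linear dependence whose positive and negative supports are both faces of~$K$. We use two standard
translations.
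\begin{itemize}
\item A placement in $\RR^d$ is a geometric embedding if and only if the corresponding vectors form a
fan embedding in $\RR^{d+1}$.
\item A placement of the cone over $K$ in $\RR^{d+1}$, with the apex at the origin, is a geometric
embedding if and only if the other vertices form a fan embedding of~$K$.
\end{itemize}
Vectors in $\RR^{d+1}$ are in \emph{general position} if any $d+1$ of them are independent.

\subsection{Realization spaces}
We work with the following spaces; see~\cite{OM} for oriented matroids.
\begin{itemize}
\item For a complex $K$ with vertex set $V$, the open set $\rsemb{d}(K)\subset(\RR^d)^V$ consists of
the geometric embeddings of $K$.
\item For a uniform oriented matroid $M$ of rank $3$ on $m\ge4$ elements, $\rsom(M)$ consists of the
tuples $(\varphi_1,\dots,\varphi_m)$ of linear forms on $\RR^3$ that realize $M$, modulo
$\operatorname{GL}(\RR^3)$ and positive rescaling of the forms.
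\end{itemize}
Each point of $\rsom(M)$ has a unique \emph{normalized} representative, in which
$\varphi_1,\varphi_2,\varphi_3$ are the coordinate functions, $\varphi_4$ has coefficients $\pm1$ and
the other forms have norm~$1$. Factoring out the rescalings does not affect the homotopy type. A space
$X$ \emph{retracts onto} $Y$ if there are continuous maps $Y\to X\to Y$ whose composition is the
identity.

\subsection{Mn\"ev's universality theorem}
An \emph{open primary basic semi-algebraic set} is the solution set of finitely many strict
polynomial inequalities with integer coefficients.

\begin{thm}[\cite{Mnev}, \cite{Shor}]\label{thm:mnev}
Every open primary basic semi-algebraic set is homotopy equivalent to $\rsom(M)$ for a uniform
oriented matroid $M$ of rank~$3$. Deciding whether a uniform oriented matroid of rank~$3$ is
realizable is $\ER$-complete.
\end{thm}

We encode $M$ by its topes, which in a realization are the sign vectors of the regions cut out by
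the planes $\ker\varphi_i$. There are $m^2-m+2$ topes, they come in opposite pairs, and they can be
listed in polynomial time. The \emph{tope matrix} $(s_{ij})\in\{+,-\}^{m\times n}$ has as its columns
the $n=(m^2-m+2)/2$ topes with first entry~$+$. The next observation is known from work on sign
rank~\cite{BFGJK}, \cite{BK}.

\begin{lem}\label{lem:topes}
If linear forms $\varphi_i$ on $\RR^3$ and vectors $p_j\in\RR^3$ satisfy
$\sign\varphi_i(p_j)=s_{ij}$ for all $i$ and $j$, then the forms realize $M$.
\end{lem}

\begin{proof}
The vectors $\pm p_j$ lie in $m^2-m+2$ different regions. This is the largest possible number of
regions of $m$ planes through the origin, and it is attained only in general position. So the forms
define a uniform oriented matroid with the same topes as $M$, and the topes determine an oriented
matroid.
\end{proof}

\section{Sign conditions from $k$-complexes in $\RR^{2k}$}\label{sec:signs}

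Fix $k\ge2$. In this section we construct $k$-complexes that force prescribed triples of vertices to
be split by prescribed hyperplanes. We then give a three-dimensional criterion for these complexes
to embed in $\RR^{2k}$.

\subsection{Membranes}
We need a triangulation of a simplex with holes that subdivides neither the outer boundary nor the
boundaries of the holes. Its combinatorics must depend only on the order of the holes.

\begin{lem}\label{lem:membrane}
For each $N\ge1$ one can construct in polynomial time a $k$-complex $B_N$ with $O(N)$ faces, and
pairwise disjoint ordered $(k+1)$-sets of vertices $E,H_1,\dots,H_N$, with the following properties.
\begin{enumerate}[(i)]
\item The sets $E,H_1,\dots,H_N$ are not faces, but their proper subsets are. No face meets two of
the sets $H_c$.
\item The sum of $E,H_1,\dots,H_N$ and all $k$-faces of $B_N$ is a cycle.
\item Let $h_1,\dots,h_N$ be positive homothetic copies of a $k$-simplex $\sigma$ that lie in its
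interior. Suppose that, for each $c<N$, the first barycentric coordinate of $\sigma$ is smaller at
every point of $h_c$ than at every point of $h_{c+1}$. Then $B_N$ can be realized as a triangulation
of $\sigma\setminus\bigcup_c\operatorname{int}h_c$, with $E$ as the vertex set of $\sigma$ and $H_c$
as that of $h_c$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ and $Q$ be $k$-polytopes with $Q\subset\operatorname{int}P$. The upper faces of
$\conv(P\times\{0\}\cup Q\times\{1\})$ project to a subdivision of $P$ that has $Q$ as a cell. The
region between $Q$ and $P$ is thus divided into the cells $\conv(P^\xi\cup Q^\xi)$, where $P^\xi$ and
$Q^\xi$ are the faces maximizing a nonzero linear form $\xi$. The combinatorics of this subdivision
depends only on the two normal fans.

In the situation of (iii), choose a positive homothetic copy
$\sigma'\subset\operatorname{int}\sigma$ that contains all $h_c$ in its interior. Cut it along $N-1$
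level sets of the first barycentric coordinate into polytopes $P_1,\dots,P_N$ with
$h_c\subset\operatorname{int}P_c$. Subdivide as above the regions between $\sigma'$ and $\sigma$, and
between $h_c$ and $P_c$. Replace the faces of $\sigma'$ by the faces of the $P_c$ into which they are
cut. We obtain a decomposition into convex cells in which the boundary of each cell is a union of
cells. In barycentric coordinates, the normal fans involved do not depend on the positions of the
holes. So the combinatorics depends only on~$N$.

Now go through the cells of positive dimension, other than the faces of $\sigma$ and of the $h_c$,
in order of increasing dimension. Replace each by the cone from its barycenter over its triangulated
boundary. The resulting complex $B_N$ has $O(N)$ faces and satisfies (i) and (iii). Property (ii)
follows from~(iii).
\end{proof}

\subsection{The complex of a triple system}
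A \emph{triple system} $\cT$ consists of a finite set $W$ and nonempty ordered lists
$\cT_1,\dots,\cT_m$ of $3$-subsets of $W$. No triple may occur twice, in the same list or in
different ones.

\begin{dfn}
Take two sets $F$ and $G$ of $k-1$ new vertices each, and new vertices $a_i,b_i$ for $1\le i\le m$.
Let $E_i=F\cup\{a_i,b_i\}$, ordered with $F$ first. The complex $K(\cT)$ is the union of the
following pieces.
\begin{itemize}
\item For each $i$, a \emph{membrane}: a copy of $B_{|\cT_i|}$ in which $E$ is identified with $E_i$
and all other vertices are new. If $T$ is the $c$-th triple of $\cT_i$, we write $H_T$ for the set
$H_c$ of this copy.
\item For each triple $T$, a \emph{lock}: all subsets of $H_T\cup T\cup G$ with at most $k+1$
elements, except $H_T$.
\end{itemize}
\end{dfn}

Each lock is van Kampen's gadget on $2k+3$ vertices. The complex $K(\cT)$ has dimension $k$, and its
size is linear in the number of triples.

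\subsection{Crossing parities}
Consider vectors in general position in $\RR^{2k+1}$. For disjoint $(k+1)$-sets $A$ and $B$, put
$\langle A,B\rangle=1$ if some linear dependence has positive support $A$ and negative support $B$,
and $\langle A,B\rangle=0$ otherwise. Extend this bilinearly, modulo $2$, to $k$-chains on disjoint
vertex sets. The next lemma is classical. Part (ii) is due to van Kampen~\cite{vK}; see~\cite{BM} for
linear-algebraic proofs of this kind.

\begin{lem}\label{lem:parity}\leavevmode
\begin{enumerate}[(i)]
\item If $Z$ and $Z'$ are $k$-cycles on disjoint vertex sets, then $\langle Z,Z'\rangle=0$.
\item Among $2k+3$ vectors, the number of unordered pairs $\{A,B\}$ with $\langle A,B\rangle=1$ is
odd.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A $k$-cycle is a sum of boundaries of $(k+2)$-subsets of its vertex set. So let $Z=\partial A$
and $Z'=\partial B$. The dependences on $A\cup B$ form a $3$-dimensional space, on which any three
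coordinates are independent. Those that are nonnegative on $A$ and nonpositive on $B$ form either the
zero cone or a cone over a polygon. Along each edge of the polygon exactly one coordinate vanishes.
Color the edge according to whether this coordinate belongs to $A$ or to $B$. Then
$\langle\partial A,\partial B\rangle$ counts the color changes around the polygon, and their number
is even.

(ii) The dependences form a plane. Rotate a generic one to its negative. The size of its positive
support goes from some $j$ to $2k+3-j$ in steps of $\pm1$. The pairs in question correspond to the
steps between $k+1$ and $k+2$, and there is an odd number of those.
\end{proof}

\begin{lem}\label{lem:forcing}
Take a fan embedding of $K(\cT)$ in $\RR^{2k+1}$ in general position, and let $\varphi_i$ be a nonzero
linear form vanishing on the $2k$ vectors of $E_i\cup G$. Then $\varphi_i$ takes both signs on every
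triple of~$\cT_i$.
\end{lem}

\begin{proof}
Let $T\in\cT_i$ and $\beta=\partial(T\cup G)$. This is a $k$-cycle of $K(\cT)$. Since
$\langle A,B\rangle=0$ for any two disjoint $k$-faces, Lemma~\ref{lem:parity}(ii) applied to
$H_T\cup T\cup G$ gives $\langle H_T,\beta\rangle=1$.

Let $T'\ne T$ be another triple of $\cT_i$, and pick $w\in T'\setminus T$. The cycle
$\partial(H_{T'}\cup\{w\})$ shares no vertex with $\beta$, and all its simplices except $H_{T'}$ are
faces. By Lemma~\ref{lem:parity}(i), $\langle H_{T'},\beta\rangle=0$.

Now apply Lemma~\ref{lem:parity}(i) to $\beta$ and the cycle of Lemma~\ref{lem:membrane}(ii) for the
$i$-th membrane. We obtain
\[
\langle E_i,\beta\rangle=\sum_{T'\in\cT_i}\langle H_{T'},\beta\rangle=1 .
\]
So a positive combination of $E_i$ equals a positive combination of $k+1$ vectors of $T\cup G$, at
least two of which belong to $T$. Evaluate $\varphi_i$ on this identity. It is zero on $E_i\cup G$
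and nonzero on each vector of $T$, so it takes both signs on $T$.
\end{proof}

\subsection{From $\RR^3$ to $\RR^{2k}$}

\begin{dfn}\label{def:spatial}
A \emph{spatial realization} of $\cT$ is a placement in $\RR^3$ of $W$, of the vertices $a_i,b_i$,
and of one more point $f$, such that $\sigma_i=\conv\{f,a_i,b_i\}$ and $\conv T$ are nondegenerate
triangles for all $i$ and $T$, and the following hold.
\begin{enumerate}[(S1)]
\item Any two triples meet properly. For $i\ne j$ we have $\sigma_i\cap\sigma_j=\{f\}$, and
$\conv T\cap\sigma_j=\emptyset$ for all $T\in\cT_i$.
\item For $T\in\cT_i$, the plane $\aff\sigma_i$ contains no vertex of $T$ and meets $\conv T$ in a
segment $[q_T^*,q_T]$. The point $q_T^*$ is not in $\sigma_i$. The point $q_T$ is in the relative
interior of $\sigma_i$, and the edge of $T$ through $q_T$ belongs to no other triple.
\item For $T\in\cT_i$, two of the barycentric coordinates of $\sigma_i$ are strictly larger at $q_T$
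than at $q_T^*$.
\item The barycentric coordinate of $q_T$ that belongs to $f$ increases strictly along each
list~$\cT_i$.
\end{enumerate}
\end{dfn}

\begin{lem}\label{lem:embedding}
If $\cT$ has a spatial realization, then $K(\cT)$ has a geometric embedding in $\RR^{2k}$.
\end{lem}

\begin{proof}
Write $\RR^{2k}=\RR^{k+1}\times\RR^G$ and $\RR^{k+1}=\RR^3\times\RR^{k-2}$, and identify $\RR^3$ with
$\RR^3\times\{0\}$. Let $\one\in\RR^G$ be the all-ones vector. To put $p\in\RR^{k+1}$ at \emph{level}
$t$ means to replace it by $(p,t\one)$.

\smallskip\noindent\emph{The placement.}
In $\RR^{k+1}$, let $F$ be the vertex set of a simplex in $\{f\}\times\RR^{k-2}$ with barycenter~$f$.
Then $\wh\sigma_i=\conv E_i$ is a $k$-simplex spanning the hyperplane $\aff\sigma_i\times\RR^{k-2}$.
A point of $\aff\sigma_i$ has the same barycentric coordinates for $\wh\sigma_i$ as for $\sigma_i$,
except that the coordinate of $f$ is shared equally by the vertices in~$F$.

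For $T\in\cT_i$, let the \emph{hole} $h_T$ be the image of $\wh\sigma_i$ under the homothety with
center $q_T$ and a small ratio $\rho>0$. By (S2) and (S4), Lemma~\ref{lem:membrane}(iii) realizes the
$i$-th membrane as a triangulation of $\wh\sigma_i$ minus the open holes. Put
$\Omega_T=\conv(h_T\cup\{q_T^*\})$. By (S1) and (S2), $q_{T'}\notin\conv T$ for $T'\ne T$. So for
small $\rho$ the set $\Omega_T$ meets no hole other than~$h_T$.

Let $\lambda_T$ be the affine function on $\RR^{k+1}$ with $\lambda_T(q_T)=0$,
$\lambda_T(q_T^*)=1$, and gradient parallel to $q_T^*-q_T$. Put the vertices of $W$ at level $0$,
each vertex $p\in H_T$ at level $\lambda_T(p)$, and all other vertices of the membranes at a large
level $\Lambda$. Finally, let $g\in G$ be the ideal point in the direction of the coordinate vector
$e_g\in\RR^G$.

The $i$-th membrane is now the graph of $Z\cdot\one$ for a piecewise linear function $Z$, so it is
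embedded. If $\Lambda$ is large enough, then for every $T\in\cT_i$,
\begin{equation}\label{eq:above}
Z>\lambda_T\quad\text{at all points of $\Omega_T\setminus h_T$ where $Z$ is defined.}
\end{equation}
Indeed, on a simplex with no vertex on another hole, $Z-\lambda_T$ is affine, vanishes at the
vertices in $H_T$, and is positive at the others. If a simplex has vertices on another hole, then
these span a face that misses $\Omega_T$, and its remaining vertices have level $\Lambda$. On the
compact intersection of the simplex with $\Omega_T$, the total weight of these remaining vertices is
bounded away from zero. So $Z$ tends to infinity uniformly there as $\Lambda\to\infty$.

\smallskip\noindent\emph{Each lock is embedded.}
The sets $H_T$ and $T\cup G$ are linearly independent. They span the graph of $\lambda_T\cdot\one$
over $\aff\wh\sigma_i$ and the space $\aff T\times\RR^G$, respectively. These meet in the line of
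points
\[
\ell(\theta)=\bigl(q_T+\theta(q_T-q_T^*),\,-\theta\one\bigr),\qquad\theta\in\RR .
\]
Subtracting the expansion of $\ell(\theta)$ in $T\cup G$ from its expansion in $H_T$ gives a
dependence $D(\theta)$ that is affine in $\theta$. Every dependence on the vertices of the lock is a
multiple of some $D(\theta)$ or of the derivative~$D'$.

Let $U$ consist of $G$ and the vertex of $T$ opposite to the edge through $q_T$. Then $|U|=k$, and
the entries of $D(\theta)$ on $U$ are positive multiples of $\theta$. All entries of $D(0)$ on $H_T$
are positive. By (S3), there is a set $U'$ of two vertices of $H_T$ whose entries increase strictly
with $\theta$. Their slopes are proportional to $1/\rho$, so for small $\rho$ they are negative at
$\theta=-1$. Therefore:
\begin{itemize}
\item for $\theta>0$, and for $D'$, the positive support contains $U\cup U'$;
\item for $\theta=0$, the positive support is $H_T$;
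\item for $-1<\theta<0$, the negative support contains $T\cup G$;
\item for $\theta\le-1$, the negative support contains $U\cup U'$.
\end{itemize}
The sets $U\cup U'$ and $T\cup G$ have $k+2$ elements, and $H_T$ is not a face. So no nonzero
dependence has two faces as its supports.

\smallskip\noindent\emph{Two membranes, or two locks.}
By (S1), $\wh\sigma_i\cap\wh\sigma_j=\conv F$ for $i\ne j$. Hence two membranes meet only in their
common face~$F$.

For triples $T\ne T'$, take a separating form in $\RR^3$ and pull it back to $\RR^{2k}$. It vanishes
on $G$. It is positive at $q_T$ and negative at $q_{T'}$, by the last condition in (S2). For small
$\rho$ it is therefore positive on $H_T$ and negative on $H_{T'}$. So a face of one lock can meet a
face of the other only within their subfaces contained in $(T\cap T')\cup G$. This set is linearly
independent, and hence the two faces meet properly.

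\smallskip\noindent\emph{A lock and a membrane.}
Let $T\in\cT_i$. The lock of $T$ projects into a small neighborhood of $\conv T$ in $\RR^3$. By (S1)
it misses the $j$-th membrane for $j\ne i$.

Suppose that a point $(p,Z(p)\one)$ of the $i$-th membrane lies in the face $A\cup B\cup C$ of the
lock, where $A\subset H_T$, $B\subseteq T$ and $C\subseteq G$. Write
\[
(p,Z(p)\one)=\mu\,(p_A,\lambda_T(p_A)\one)+(1-\mu)(p_B,0)+\sum_{g\in C}\gamma_g\,(0,e_g),
\]
with $0\le\mu\le1$, $p_A\in h_T$, $p_B\in\conv B$ and $\gamma_g\ge0$; terms of weight zero are
omitted. If $\mu<1$, then $p_B$ lies in $\aff\wh\sigma_i$, so $p_B\in[q_T^*,q_T]$ and
$\lambda_T(p_B)\ge0$. In any case $p\in\Omega_T$. We claim that $p\in h_T$.

If there is some $g\in G\setminus C$, then the coordinate $g$ gives
$Z(p)=\mu\lambda_T(p_A)\le\lambda_T(p)$, and the claim follows from~\eqref{eq:above}. If $C=G$, then
$|A|+|B|\le2$. Since no vertex of $T$ lies in $\aff\sigma_i$, having $\mu<1$ would force $|B|=2$,
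$A=\emptyset$ and $p\in\{q_T,q_T^*\}$. But $Z$ is not defined at these two points. So $\mu=1$, and
again $p\in h_T$.

Thus the lock meets the membrane only in the boundary of the simplex $H_T$, which is a subcomplex of
both.

\smallskip
We have obtained a fan embedding of $K(\cT)$ in $\RR\times\RR^{k+1}\times\RR^G$. For small
$\kappa>0$, the form $(x_0,p,\zeta)\mapsto x_0+\kappa\sum_g\zeta_g$ is positive on all vertices.
Rescaling the vertices into the hyperplane where it equals $1$ gives a geometric embedding
in~$\RR^{2k}$.
\end{proof}

\section{Universality for geometric embeddings}\label{sec:univ}

Let $M$ be a uniform oriented matroid of rank $3$ on $m\ge4$ elements, with tope matrix $(s_{ij})$.
We define a triple system whose sign conditions express this matrix. We then show that it has a
spatial realization whenever $M$ is realizable.

\subsection{The triple system of an oriented matroid}
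The system $\cT(M)$ has one vertex $p_j$ for each column. For each row $i$ it has eleven further
vertices
\[
v,\ u,\ u',\ w,\ w',\ r_1,\ r_2,\ r_3,\ r_1',\ r_2',\ r_3',
\]
whose index $i$ we suppress. The list $\cT_i$ consists of the following triples, in this order:
\begin{enumerate}[(1)]
\item $\{v,u,r_1\}$, $\{v,u,r_2\}$, $\{v,u,r_3\}$, $\{r_1,r_2,r_3\}$;
\item $\{v,u',r_1'\}$, $\{v,u',r_2'\}$, $\{v,u',r_3'\}$, $\{r_1',r_2',r_3'\}$;
\item $\{u,u',p_j\}$ for all $j$ with $s_{ij}=+$, by increasing $j$;
\item $\{u,u',w'\}$, $\{u,u',w\}$;
\item $\{w,w',p_j\}$ for all $j$ with $s_{ij}=-$, by increasing $j$.
\end{enumerate}
Let $K_M=K(\cT(M))$. It has $O(m^3)$ faces and can be computed in polynomial time, whether or not $M$
is realizable.

\begin{lem}\label{lem:projection}
In every fan embedding of $K_M$ in $\RR^{2k+1}$, and for each row $i$, there is a unique linear form
$\varphi_i$ that vanishes on $E_i\cup G$ and has $\varphi_i(u)=-1$. These forms descend to the
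$3$-dimensional quotient by the span of $F\cup G$, where they realize~$M$.
\end{lem}

\begin{proof}
Assume first that the embedding is in general position, so that Lemma~\ref{lem:forcing} applies. If
$\varphi_i(v)$ were negative, the first three triples in (1) would make $\varphi_i$ positive on
$r_1,r_2,r_3$, contradicting the fourth. So $\varphi_i(v)>0$. In the same way, (2) gives
$\varphi_i(u')<0$. By (3) and (4), $\varphi_i$ is positive on $w$, on $w'$ and on all $p_j$ with
$s_{ij}=+$. By (5), it is negative on the other $p_j$. Hence
\begin{equation}\label{eq:signs}
\sign\varphi_i(p_j)=s_{ij}\qquad\text{for all $i$ and $j$.}
\end{equation}

Now take any fan embedding, and fix $i$ and $j$. Suppose that $E_i\cup G$ lies in a linear hyperplane
together with one of the two vertices $u$ and $p_j$. Perturb $E_i\cup G$ within the hyperplane so that
it spans it, and move the other of the two vertices off the hyperplane. The first one can then be
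pushed to either side. After a further perturbation into general position, one of the two resulting
fan embeddings violates~\eqref{eq:signs}. So there is no such hyperplane. Thus $\varphi_i$ is well
defined, $\varphi_i(p_j)\neq0$, and \eqref{eq:signs} holds by continuity. The $2k-2$ vectors of
$F\cup G$ are independent, and Lemma~\ref{lem:topes} finishes the proof.
\end{proof}

\subsection{A local model}
We first realize a single list, with $f$ and the points $p_j$ at infinity. Use coordinates $(x,y,z)$
in $\RR^3$, and write points of the plane $z=0$ as pairs. The half-strip
$\Sigma=[0,4]\times[0,\infty)$ in this plane stands in for $\sigma_i$. Let $\infty_\pm$ be the ideal
points in the directions $(0,0,\pm1)$. Replace the triples in (3) by the single triple
$\{u,u',\infty_+\}$, and those in (5) by $\{w,w',\infty_-\}$. This gives a list of twelve triples.

\begin{lem}\label{lem:model}
The eleven vertices can be placed off the plane $z=0$ so that the following hold.
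\begin{enumerate}[(i)]
\item The twelve triples span nondegenerate triangles, and any two meet properly.
\item Each triangle meets the plane $z=0$ in a segment $[q^*,q]$, where $q^*\notin\Sigma$, and $q$
lies in the relative interior of $\Sigma$ and on an edge that belongs to no other triple.
\item Each vector $q-q^*$ has nonzero $x$-coordinate and positive $y$-coordinate.
\item The $y$-coordinate of $q$ increases strictly along the list.
\item The edges $uu'$ and $ww'$ lie in the planes $z=-1$ and $z=1$, respectively, and are not parallel
to the $y$-axis.
\end{enumerate}
\end{lem}

\begin{proof}
For a small $\delta>0$, let
\begin{gather*}
v=(-2,-2,1),\qquad w=(1,4,1),\qquad w'=(-1,3,1),\\
u=(2+16\delta,\,2-4\delta,\,-1),\qquad u'=(10-160\delta,\,2-40\delta,\,-1).
\end{gather*}
The edge $vu$ crosses the plane $z=0$ at $o=\delta(8,-2)$, close to a corner of $\Sigma$. Put
\[
o_1=\delta(1,1),\qquad o_2=\delta(3,2),\qquad o_3=\delta(7,9).
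\]
To obtain $r_c$, take the point of the edge $vu$ with $z=\frac12$ if $c\in\{1,3\}$, or with
$z=-\frac12$ if $c=2$, and translate it by $\frac32(o_c-o)$.

Let $\iota(x,y)=(4-10x,10y)$. The edge $vu'$ crosses $z=0$ at $\iota(o)$, close to the other corner.
Define $r_c'$ in the same way from the edge $vu'$ and the points $\iota(o)$ and $\iota(o_c)$.

The edges $ur_1$, $vr_2$ and $ur_3$ cross $z=0$ at $o_1$, $o_2$ and $o_3$. For $c\in\{1,3\}$, the
edge $r_cr_2$ crosses it at $\frac34(o_c+o_2)-\frac12o$. This gives the following table. The rows of
group (2) are the images of the first four rows under~$\iota$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
\text{triple}&q^*&q&\text{edge through }q\\\hline
v\,u\,r_1&\delta(8,-2)&\delta(1,1)&u\,r_1\\
v\,u\,r_2&\delta(8,-2)&\delta(3,2)&v\,r_2\\
v\,u\,r_3&\delta(8,-2)&\delta(7,9)&u\,r_3\\
r_1\,r_2\,r_3&\delta(-1,\frac{13}4)&\delta(\frac72,\frac{37}4)&r_2\,r_3\\\hline
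u\,u'\,\infty_+&(10-160\delta,\,2-40\delta)&(2+16\delta,\,2-4\delta)&u\,\infty_+\\
u\,u'\,w'&(\frac92-80\delta,\,\frac52-20\delta)&(\frac12+8\delta,\,\frac52-2\delta)&u\,w'\\
u\,u'\,w&(\frac{11}2-80\delta,\,3-20\delta)&(\frac32+8\delta,\,3-2\delta)&u\,w\\
w\,w'\,\infty_-&(-1,3)&(1,4)&w\,\infty_-
\end{array}
\]
For small $\delta$, properties (ii)--(v) can be read off.

For (i), consider first group (1), and project it along the edge $vu$. Up to a homothety, the first
three triangles become the segments $[o,o_c]$, and the fourth becomes $\conv\{o_1,o_2,o_3\}$. Since
\[
o_2-o=\tfrac{51}{74}(o_1-o)+\tfrac{13}{74}(o_3-o),
\]
the point $o_2$ is interior to $\conv\{o,o_1,o_3\}$. So the three segments meet only in $o$, and
$[o,o_c]$ meets the nondegenerate triangle $\conv\{o_1,o_2,o_3\}$ only in $o_c$. Hence these four
triples meet properly. The same argument applies to group~(2).

Next let $\delta=0$. The triangles $uu'v$, $uu'\infty_+$, $uu'w'$ and $uu'w$ lie in four different
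half-planes bounded by the line $uu'$. The triangle $ww'\infty_-$ lies in the plane $2y-x=7$, while
$2y-x<7$ at $v$, $u$ and $u'$. So the last four triples of the table and the two edges $vu$ and $vu'$
pairwise meet properly. Neither edge is contained in one of the other five simplices. A form that
separates such an edge from another of these simplices is therefore positive on the relative interior
of the edge. As $\delta\to0$, the points $r_c$ and $r_c'$ tend to relative interior points of $vu$
and $vu'$. Hence, for small $\delta$, slight perturbations of the separating forms for $\delta=0$
separate all remaining pairs of triples.
\end{proof}

We fix this placement once and for all.

\subsection{Lexicographic liftings}
We will put a tiny copy of the model on each line of an arrangement and join it to one point in each
region. The resulting triangles must avoid each other. Moreover, the points $q_T$ must appear in an
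order that does not depend on the realization of $M$. Both are achieved by a lexicographic lifting, as
in~\cite{APT}: the points are moved towards an apex by amounts of widely different orders of
magnitude.

\begin{lem}\label{lem:lifting}
Every realization of $M$ gives rise to a spatial realization of $\cT(M)$.
\end{lem}

\begin{proof}
\emph{The planar configuration.}
Let $(\varphi_i)$ be a normalized realization. Let $\bar p_j$ be the sum of the unit vectors on the
extreme rays of the region given by column $j$. Then $\varphi_1(\bar p_j)>0$. For small $\kappa>0$,
the form $\varphi_0=\varphi_1+\kappa\varphi_2+\kappa^2\varphi_3$ is positive on all $\bar p_j$, and
it does not vanish identically on any of the lines $\ker\varphi_1\cap\ker\varphi_i$ with $i\ge2$.
Rescale the $\bar p_j$ into the plane $\varphi_0=1$, and identify this plane with $\RR^2$ by the
coordinates $\varphi_2,\varphi_3$.

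Now $\varphi_i$ is an affine function on $\RR^2$ that vanishes on a line $L_i$. The lines
$L_2,\dots,L_m$ cross $L_1$ in distinct points $b_2,\dots,b_m$. Let $b_1$ be the point of $L_1$ with
$\varphi_2(b_1)=1+\max_{i\ge2}\varphi_2(b_i)$.

\smallskip\noindent\emph{The lifting.}
Regard $\RR^2$ as $\RR^2\times\{0\}\subset\RR^3$, let $f=(0,0,1)$, and put
\[
p_j=(1-t_j)\,\bar p_j+t_jf,\qquad t_j=t^{\,n+1-j}.
\]
If $t>0$ is small, then for every $i$,
\begin{equation}\label{eq:lex}
\frac{t_j}{(1-t_j)\,|\varphi_i(\bar p_j)|}\quad\text{increases strictly with $j$.}
\end{equation}
For $i=1$ this shows that $p_1,\dots,p_n,f$ lie in different open half-planes bounded by $L_1$. All
$b_i$ lie on $L_1$. So any two of the segments $b_ip_j$ and $b_if$ meet at most in a common endpoint.

\smallskip\noindent\emph{The copies of the model.}
Let $\nu_i\in\RR^2$ be the normal vector of $L_i$ with $\varphi_i(b_i+\nu_i)=1$. Let $d_i$ be a large
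multiple of its rotation by a right angle. For small $\eta>0$, and $\varepsilon>0$ small in terms of
$\eta$, consider the affine coordinate system
\[
\Psi_i(x,y,z)=b_i+\varepsilon\bigl(x\,d_i+y\,(f-b_i)+\eta z\,\nu_i\bigr).
\]
Put $a_i=\Psi_i(4,0,0)$, and place the eleven vertices of row $i$ at the images under $\Psi_i$ of
their positions in the model.

Fix $i$, and write $p_j-b_i=x_jd_i+y_j(f-b_i)+z_j\nu_i$. Then $y_j=t_j$ and
$z_j=(1-t_j)\varphi_i(\bar p_j)$. Let $\xi_j=(x_j,y_j)/|z_j|$. By~\eqref{eq:lex}, the second
coordinate of $\xi_j$ increases strictly with $j$. The first coordinates tend to zero as $d_i$ gets
longer. So by Lemma~\ref{lem:model}(v), if $d_i$ is long enough, no difference $\xi_j-\xi_{j'}$ with
$j\ne j'$ is parallel to one of the edges $uu'$ and $ww'$ of the model.

View the configuration in the coordinates $\Psi_i$, and let $\varepsilon\to0$. The triangle
$\sigma_i$ has vertices $(0,0)$, $(4,0)$ and $(0,1/\varepsilon)$, and it tends to $\Sigma$. The point
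$p_j$ tends to the ideal point in direction $(\eta\xi_j,\pm1)$, with the sign $s_{ij}$. For small
$\eta$ this is close to $\infty_\pm$. In the limit, two triangles that both belong to (3), or both to
(5), lie in different half-planes bounded by the line through their common edge, by the choice of
$d_i$. Any other two triples of $\cT_i$ meet properly by Lemma~\ref{lem:model}(i). The segment
$[q^*,q]$ of the triple containing $p_j$ is the corresponding segment of the model, translated by
$\eta\xi_j$. Hence, for small $\eta$, properties (i)--(iv) of Lemma~\ref{lem:model} hold in the limit
for the entire list $\cT_i$.

These properties are open, so they hold for small $\varepsilon$, with $\sigma_i$ in place of
$\Sigma$. The barycentric coordinates of $\sigma_i$ that belong to $f$, $a_i$ and $b_i$ are
\[
\varepsilon y,\qquad x/4,\qquad 1-x/4-\varepsilon y .
\]
From $q^*$ to $q$ the first one increases, and so does one of the other two if $\varepsilon$ is small.
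Triples from different lists share no edge. This proves (S2), (S3) and (S4), and the part of (S1)
that concerns a single list.

Finally, return to the original coordinates. As $\varepsilon\to0$, the point $a_i$ and the eleven
vertices of row $i$ tend to $b_i$. So $\sigma_i$ and the triangles of $\cT_i$ shrink to $b_if$, to
$b_ip_j$ or to $b_i$. For two different rows $i$ and $i'$, any two such limits are disjoint or share
only the endpoint $f$ or $p_j$. In the second case, take an affine function that vanishes at this
endpoint, is positive at $b_i$ and is negative at $b_{i'}$. It separates the two triangles for small
$\varepsilon$. This proves the rest of~(S1).
\end{proof}

\subsection{Topological universality}
For $d\ge4$ let $k=\lfloor d/2\rfloor$. Define $K_{M,d}$ to be $K_M$ if $d$ is even, and the cone
over $K_M$ if $d$ is odd. In both cases it has dimension $\lceil d/2\rceil$.

\begin{lem}\label{lem:retract}
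The space $\rsemb{d}(K_{M,d})$ retracts onto $\rsom(M)$. In particular, $K_{M,d}$ has a geometric
embedding in $\RR^d$ if and only if $M$ is realizable.
\end{lem}

\begin{proof}
A geometric embedding of $K_{M,d}$ gives a fan embedding of $K_M$ in $\RR^{2k+1}$: homogenize if $d$
is even, and translate the apex to the origin if $d$ is odd. Lemma~\ref{lem:projection} then defines a
continuous map $\rsemb{d}(K_{M,d})\to\rsom(M)$.

Conversely, Lemmas~\ref{lem:lifting} and~\ref{lem:embedding} turn a realization of $M$ into a
geometric embedding of $K_M$ in $\RR^{2k}$, and hence also into one of its cone in $\RR^{2k+1}$. In
this embedding, factoring out $F\cup G$ amounts to projecting to $\RR^3$ and then from $f$ to $\RR^2$.
The points $a_i$ and $b_i$ go to two points of $L_i$, and the vertex $u$ of row $i$ goes to the
negative side of $L_i$. So we recover the realization we started with.

It remains to make this construction continuous. We choose the parameters $\kappa$, $t$, the lengths
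of the $d_i$, $\eta$ and $\varepsilon$ in Lemma~\ref{lem:lifting}, and then $\rho$, the simplices
$\sigma'$, $\Lambda$ and $\kappa$ in Lemmas~\ref{lem:membrane} and~\ref{lem:embedding}, in this
order. Take $\sigma'$ concentric with $\sigma$ and of ratio close to $1$, and cut it halfway between
consecutive holes. Then the embedding depends continuously on the realization and the parameters.
Each parameter only has to be close enough to a limit value. The threshold comes from strict
inequalities and compactness, so it can be taken constant in a neighborhood of any given value of
the preceding data. Using a partition of unity on $\rsom(M)$, we can therefore choose the
parameters, one after the other, as continuous functions of the realization.
\end{proof}

\begin{thm}\label{thm:main}
Let $d\ge4$. For every open primary basic semi-algebraic set $S$ there is a simplicial complex $K$
of dimension $\lceil d/2\rceil$ such that $\rsemb{d}(K)$ retracts onto a space homotopy equivalent
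to~$S$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:retract} to the oriented matroid given by Theorem~\ref{thm:mnev}.
\end{proof}

\subsection{Complexity}

\begin{thm}\label{thm:hard}
For all fixed $k$ and $d$ with $\max\{3,k\}\le d\le 2k$, it is $\ER$-complete to decide whether a
$k$-dimensional simplicial complex has a geometric embedding in $\RR^d$. In particular, this problem
is NP-hard.
\end{thm}

\begin{proof}
A placement is a geometric embedding if and only if any two disjoint faces are strictly separated by
an affine function. This is an existential formula of polynomial size, so the problem lies in~$\ER$.

If $d=3$, then $k\in\{2,3\}$, and hardness is proved in~\cite{AKM}. Let $d\ge4$. The complex $K_{M,d}$
is computed from $M$ in polynomial time. By Lemma~\ref{lem:retract} and Theorem~\ref{thm:mnev}, the
problem is $\ER$-hard for complexes of dimension $\lceil d/2\rceil$. For $\lceil d/2\rceil<k\le d$,
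add a disjoint $k$-simplex, which does not affect embeddability.
\end{proof}

\begin{cor}\label{cor:coordinates}
Let $d\ge4$. For infinitely many $N$ there is a $\lceil d/2\rceil$-dimensional complex with $N$
vertices that embeds geometrically in $\RR^d$, and all of whose geometric embeddings with integer
coordinates use a coordinate of absolute value $2^{2^{\Omega(N^{1/3})}}$.
\end{cor}

\begin{proof}
Goodman, Pollack and Sturmfels~\cite{GPS} found, for arbitrarily large $m$, configurations of $m$
points in general position in the plane such that every integer configuration with the same oriented
matroid $M$ has a coordinate of absolute value $2^{2^{\Omega(m)}}$. The complex $K_{M,d}$ embeds in
$\RR^d$ and has $N=O(m^3)$ vertices.

Take an embedding with integer coordinates bounded by $C\ge2$. Up to positive factors, the forms of
Lemma~\ref{lem:projection} are given by determinants. Restrict them to a coordinate subspace
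complementary to the span of $F\cup G$. This realizes $M$ by vectors in $\mathbb{Z}^3$ with entries
bounded by $C^{O(1)}$. These vectors span a pointed cone, and the sum of the integer inner normals of
three of its facets is positive on all of them. Dehomogenizing with this form and clearing
denominators gives a planar integer configuration with oriented matroid $M$ and coordinates bounded
by $C^{O(m)}$. Hence $C\ge2^{2^{\Omega(m)}}$.
\end{proof}

\begin{thebibliography}{BFG+09}

\bibitem[AKM23]{AKM}
Mikkel Abrahamsen, Linda Kleist, and Tillmann Miltzow, \emph{Geometric embeddability of complexes is
$\exists\mathbb{R}$-complete}, 39th International Symposium on Computational Geometry (SoCG 2023),
LIPIcs, vol.~258, 2023, pp.~1:1--1:19.

\bibitem[APT14]{APT}
Karim~A. Adiprasito, Arnau Padrol, and Louis Theran, \emph{Universality theorems for inscribed
polytopes and Delaunay triangulations}, arXiv:1406.7831, 2014.

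\bibitem[BFG+09]{BFGJK}
Ronen Basri, Pedro~F. Felzenszwalb, Ross~B. Girshick, David~W. Jacobs, and Caroline~J. Klivans,
\emph{Visibility constraints on features of 3D objects}, IEEE Conference on Computer Vision and
Pattern Recognition, 2009.

\bibitem[BK15]{BK}
Amey Bhangale and Swastik Kopparty, \emph{The complexity of computing the minimum rank of a sign
pattern matrix}, Preprint, 2015.

\bibitem[BLS+93]{OM}
Anders Bj\"orner, Michel Las~Vergnas, Bernd Sturmfels, Neil White, and G\"unter~M. Ziegler,
\emph{Oriented matroids}, Encyclopedia of Mathematics and its Applications, vol.~46, Cambridge
University Press, 1993.

\bibitem[BM15]{BM}
Ilya~I. Bogdanov and Alexander~D. Matushkin, \emph{Algebraic proofs of linear versions of the
Conway--Gordon--Sachs theorem and the van Kampen--Flores theorem}, Preprint, 2015.

\bibitem[BS92]{BS}
Ulrich Brehm and Karanbir~S. Sarkaria, \emph{Linear vs.\ piecewise linear embeddability of simplicial
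complexes}, Preprint, Max-Planck-Institut f\"ur Mathematik, Bonn, 1992.

\bibitem[\v{C}KV17]{CKV}
Martin \v{C}adek, Marek Kr\v{c}\'al, and Luk\'a\v{s} Vok\v{r}\'inek, \emph{Algorithmic solvability of
the lifting-extension problem}, Discrete Comput. Geom. \textbf{57} (2017), 915--965.

\bibitem[FKT94]{FKT}
Michael~H. Freedman, Vyacheslav~S. Krushkal, and Peter Teichner, \emph{Van Kampen's embedding
obstruction is incomplete for $2$-complexes in $\mathbb{R}^4$}, Math. Res. Lett. \textbf{1} (1994),
167--176.

\bibitem[GPS89]{GPS}
Jacob~E. Goodman, Richard Pollack, and Bernd Sturmfels, \emph{Coordinate representation of order
types requires exponential storage}, 21st ACM Symposium on Theory of Computing, 1989, pp.~405--410.

\bibitem[Mn\"e88]{Mnev}
Nikolai~E. Mn\"ev, \emph{The universality theorems on the classification problem of configuration
varieties and convex polytopes varieties}, Topology and geometry---Rohlin Seminar, Lecture Notes in
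Math., vol.~1346, Springer, 1988, pp.~527--544.

\bibitem[MTW11]{MTW}
Ji\v{r}\'i Matou\v{s}ek, Martin Tancer, and Uli Wagner, \emph{Hardness of embedding simplicial
complexes in $\mathbb{R}^d$}, J. Eur. Math. Soc. \textbf{13} (2011), 259--295.

\bibitem[SCM24]{SCM}
Marcus Schaefer, Jean Cardinal, and Tillmann Miltzow, \emph{The existential theory of the reals as a
complexity class: a compendium}, arXiv:2407.18006, 2024.

\bibitem[Sho91]{Shor}
Peter~W. Shor, \emph{Stretchability of pseudolines is NP-hard}, Applied geometry and discrete
mathematics, DIMACS Ser. Discrete Math. Theoret. Comput. Sci., vol.~4, Amer. Math. Soc., 1991,
pp.~531--554.

\bibitem[Sko20]{Sko}
Arkadiy Skopenkov, \emph{Invariants of graph drawings in the plane}, Arnold Math. J. \textbf{6}
(2020), 21--55.

\bibitem[vK33]{vK}
Egbert~R. van Kampen, \emph{Komplexe in euklidischen R\"aumen}, Abh. Math. Sem. Univ. Hamburg
\textbf{9} (1933), 72--78.

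\end{thebibliography}

\end{document}
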